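\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\title[Large spaces with commutators of bounded rank]{On large spaces of matrices with commutators of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a space of $n\times n$ matrices in which every commutator has rank at most $k<n$. Over $\mathbb{C}$, the largest possible dimension of $V$ was found by Omladi\v{c}, Radjavi and \v{S}ivic, and the spaces attaining it were classified by Zhang. We ask what happens below the maximum. We show that if $\dim V$ is within $\lfloor (n+k)/2\rfloor-2$ of it, then $V$ is block triangular with a commutative diagonal block of size $n-k$. We also determine exactly how far the dimension may drop before this block can leave the corner, and before it can lose the shape it has in Schur's theorem. All of this, including the bound and its equality cases, is proved over every field with more than $k$ elements.
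\end{abstract}

\maketitle

\section{Introduction}

Suppose that $V$ is a linear space of $n\times n$ matrices over a field $\F$, that $0\le k<n$, and that
\[
  \rank(AB-BA)\le k\quad\text{for all }A,B\in V. \tag{$R_k$}
\]
There is a simple way for this to happen. Put $m=n-k$, write $k=a+b$ with $a,b\ge0$, and take a commutative unital subalgebra $\cC$ of $M_m(\F)$. Let $\cA(a,\cC,b)$ be the algebra of all matrices
\[
  \begin{pmatrix} *&*&*\\ 0&C&*\\ 0&0&* \end{pmatrix},\qquad C\in\cC,
\]
with diagonal blocks of sizes $a,m,b$. Its dimension is $nk-ab+\dim\cC$. Its commutators are supported on $a$ rows and $b$ columns, so all its subspaces satisfy $(R_k)$. How large must $V$ be for this to be the only way?

For $k=0$, Schur \cite{Schur} proved that $\dim V\le\lfloor n^2/4\rfloor+1$, and Jacobson \cite{Jac} extended this to all fields. The bound is attained by the algebras
\[
  \cC_{p,q}=\left\{\begin{pmatrix}\lambda I_p&D\\0&\lambda I_q\end{pmatrix};\ \lambda\in\F,\ D\in M_{p\times q}(\F)\right\}
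\]
with $p+q=n$ and $|p-q|\le1$. For general $k$ and $\F=\mathbb{C}$, Omladi\v{c}, Radjavi and \v{S}ivic \cite[Theorem 12]{ORS} proved that $\dim V$ is at most
\[
  d(n,k)=nk+\left\lfloor\frac{(n-k)^2}{4}\right\rfloor+1=\left\lfloor\frac{(n+k)^2}{4}\right\rfloor+1 .
\]
They conjectured that in the case of equality $V$ or $V^T$ is similar to some $\cA(k,\cC,0)$, and verified this for $k=1$, for $k=n-1$, and for algebras. Zhang recently proved the conjecture, first for $(n,k)=(6,2)$ \cite{Zh1} and then in general \cite{Zh2}. These classifications concern complex spaces whose \emph{defect}
\[
  \delta=d(n,k)-\dim V
\]
is zero.

We determine the structure of $V$ for a range of defects that grows linearly with $n$, over any field with more than $k$ elements. Our main result, Theorem \ref{th:main}, says that \emph{if}
\[
  \delta\le k+\left\lfloor\frac m2\right\rfloor-2,\qquad\text{or equivalently}\qquad \dim V\ge d(n,k-1)+2,
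\]
\emph{then $V$ is similar to a subspace of some $\cA(a,\cC,b)$ with $a+b=k$.} So the structure appears as soon as the dimension exceeds by two the bound for commutators of rank $k-1$. The algebras with $ab\ne0$ are needed here, although they do not occur at defect zero.

In Theorem \ref{th:small} we deduce that one can take $ab=0$ if $\delta\le k-2$, and $\cC=\cC_{p,q}$ if $\delta\le\lfloor m/2\rfloor-2$. Both of these ranges are best possible whenever $k,m\ge2$. The bound of \cite{ORS} and the classification of \cite{Zh2} follow, now in every characteristic; neither is assumed in our proofs. These results stand to the bound of \cite{ORS} as the theorem of Atkinson and Lloyd \cite{AL} stands to Flanders' bound \cite{Flan} for spaces of matrices of bounded rank.

The range in the main result is exact for $(n,k)=(3,2)$. For $k\ge2$ and $m\ge4$ the conclusion fails both at $\delta=2k+\lfloor m/2\rfloor-2$ and at $\delta=k+m-1$, so neither the coefficient of $k$ nor that of $m$ can be increased. We do not determine the exact range for every pair $(n,k)$, and we do not treat fields with at most $k$ elements.

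As in \cite{ORS}, which follows Draisma, Kraft and Kuttler \cite{DKK}, we degenerate $V$ to a space fixed by the triangular group. Linearizing the rank condition at such a fixed point is also the strategy of \cite{Zh2}, where the fixed points are a few explicit algebras and the linear equations are solved by computation. In our range the fixed points are far more numerous and need not be algebras. We replace the computation by an estimate for the set of pairs whose commutator has rank less than $k$, and then obtain invariant subspaces from the Jacobi identity. Related geometric methods for spaces of matrices of bounded rank can be found in \cite{EH,CI}.

\section{Some preliminary results}

In this section we locate the large spaces that are fixed by the triangular group. We write $[A,B]=AB-BA$, denote the matrix units by $E_{ij}$, and let $\cL_s$ be the span of $e_1,\dots,e_s$. Throughout, $\K$ is an algebraically closed field of arbitrary characteristic. The formula $d(n,j)=\lfloor(n+j)^2/4\rfloor+1$, which we use also for $j=-1$, gives
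\begin{equation}\label{eq:d}
\begin{aligned}
  d(n,j)-d(n,j-1)&=\lfloor (n+j)/2\rfloor,\\
  d(n,j)-d(n-s,j-s)&=s(n+j-s).
\end{aligned}
\end{equation}
We need Flanders' theorem \cite{Flan,Mesh}: \emph{a linear space of $N\times N$ matrices of rank at most $r$ has dimension at most $rN$.}

Call a subspace $V$ of $M_n(\K)$ \emph{Borel-fixed} if $I\in V$ and $PVP^{-1}=V$ for every invertible upper triangular $P$. Reflection of matrices in the antidiagonal, which we call the \emph{flip}, reverses products. It preserves $(R_k)$ and the property of being Borel-fixed, and it takes $\cA(a,\cC_{p,q},b)$ to $\cA(b,\cC_{q,p},a)$. The first lemma is essentially \cite[Lemma 9]{ORS}; we check that it holds in all characteristics.

\begin{lemma}\label{lem:units}
Let $V\subseteq M_n(\K)$ be Borel-fixed.
\begin{enumerate}[(a)]
\item $V$ is spanned by the diagonal matrices and the off-diagonal matrix units that it contains.
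\item If $E_{ij}\in V$ with $i\ne j$, then $E_{i'j'}\in V$ whenever $i'\le i$, $j'\ge j$ and $i'\ne j'$.
\item If $i<j$ and $E_{ij}\notin V$, then $a_{ii}=a_{jj}$ for all $A\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the weight decomposition under the diagonal torus. For $i<j$ and $A\in V$, conjugate $A$ by $I+\lambda E_{ij}$ and take the coefficients of $\lambda$ and $\lambda^2$. This shows that $[E_{ij},A]$ and $a_{ji}E_{ij}$ lie in $V$. The second inclusion gives (b) when $(i',j')=(j,i)$, and the other cases of (b) follow from at most two applications of the first. Applying the first inclusion to the diagonal part of $A$ gives (c).
\end{proof}

The next proof adapts that of \cite[Proposition 11]{ORS}, which treats the maximal dimension.

\begin{prop}\label{pr:fixed}
Let $0\le k<n$ and let $V\subseteq M_n(\K)$ be a Borel-fixed space satisfying $(R_k)$. Suppose that $k=0$ or $\dim V>d(n,k-1)$. Then $V\subseteq\cA(a,\cC_{p,q},b)$ for some nonnegative integers with $a+b=k$ and $p+q=n-k$.
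\end{prop}

\begin{proof}
We use induction on $k$. Let $k=0$. By Lemma \ref{lem:units} and commutativity, $V$ contains no $E_{ij}$ with $i>j$, and its diagonal matrices are scalar. If $V\ne\K I$, let $p<n$ be the largest index with $E_{pn}\in V$. Every off-diagonal unit $E_{ij}\in V$ has $i\le p$. It also has $j>p$, since otherwise $V$ would contain $E_{ip}$, which does not commute with $E_{pn}$. Thus $V\subseteq\cC_{p,n-p}$.

Now let $k\ge1$. Let $s\ge1$ be the least integer for which $\cL_s$ is invariant under $V$, and let $U$ be the space of southeast corners of size $n-s$ of the members of $V$. If $s\ge2$, then $V$ contains $E_{i+1,i}$ and $E_{i,i+1}$ for all $i<s$, by Lemma \ref{lem:units}. For suitable scalars $\lambda_i$, the commutator of $\sum_{i<s}\lambda_iE_{i,i+1}$ and $\sum_{i<s}E_{i+1,i}$ has an invertible northwest corner of size $s$. The same then holds for a dense open set of pairs in $V\times V$. Hence $s\le k$ and $U$ satisfies $(R_{k-s})$.

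Suppose, for any $s\ge1$, that $U$ satisfies $(R_{k-s})$. The space $U$ is Borel-fixed, and if $s<k$, then \eqref{eq:d} gives
\[
  \dim U>d(n,k-1)-sn\ge d(n-s,k-s-1).
\]
By induction $U\subseteq\cA(a',\cC_{p,q},b)$ with $a'+b=k-s$, and so $V\subseteq\cA(s+a',\cC_{p,q},b)$.

We are left with the case where $s=1$ and $U$ has a commutator of rank $k$. Let $\ell\ge1$ be the largest integer such that $E_{1j}\notin V$ for $2\le j\le\ell$. By Lemma \ref{lem:units}, the members of $V^\circ=\{A\in V;\ a_{11}=0\}$ have the form
\[
  A=\begin{pmatrix}0&0&\alpha\\0&0&A_1\\0&0&A_2\end{pmatrix}
\]
with respect to the sizes $1,\ell-1,n-\ell$, and the row $\alpha$ can be changed at will. Let $B\in V^\circ$ have blocks $\beta,B_1,B_2$. The first row of $[A,B]$ is $(0,0,\alpha B_2-\beta A_2)$. The other rows do not involve $\alpha$ or $\beta$, and for a dense open set of pairs they span a space of dimension $k$. That space must contain the first row for all $\alpha$ and $\beta$. Therefore
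\[
  \rank\begin{pmatrix}A_2\\B_2\end{pmatrix}\le k
\]
for these pairs, and hence for all $A,B\in V^\circ$.

If every $A_2$ had rank less than $k$, Flanders' theorem would give $\dim V\le1+(\ell+k-1)(n-\ell)\le d(n,k-1)$. So some $A_2$ has rank $k$, and its kernel is the common kernel of all the blocks $B_2$. This kernel is invariant under the triangular group, so it is spanned by the first $n-\ell-k$ basis vectors. Thus $V^\circ$ maps $\cL_{n-k}$ into $\cL_\ell$ and annihilates $\cL_\ell$. This means that $V\subseteq\cA(0,\cC_{\ell,n-k-\ell},k)$.
\end{proof}

The Borel fixed point theorem \cite[Theorem 10.4]{Bor} states that \emph{a connected solvable algebraic group acting on a nonempty projective variety over $\K$ has a fixed point.} Containing $I$ and satisfying $(R_k)$ are closed conditions on the Grassmannian, as one sees in its standard affine charts. So if $V$ contains $I$ and satisfies $(R_k)$, then the closure of its conjugacy class contains a Borel-fixed space satisfying $(R_k)$. Since $\dim\cA(a,\cC_{p,q},b)\le d(n,k)$, Proposition \ref{pr:fixed} gives the bound of \cite{ORS} over $\K$.

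\begin{cor}\label{cor:bound}
If $0\le k<n$ and $V\subseteq M_n(\K)$ satisfies $(R_k)$, then $\dim V\le d(n,k)$.
\end{cor}

The following estimate is the key to the main result.

\begin{lemma}\label{lem:codim}
Let $k\ge1$, $m=p+q\ge1$, $n=k+m$ and $\mu=\min(p,q)$. Let $\eta\in\{0,1\}$ with $\eta<m$. Suppose that $W$ is a Borel-fixed subspace of $S=\cA(k,\cC_{p,q},0)$ of codimension
\[
  c\le k+\mu-2-\eta .
\]
Then the set of pairs $(A,B)$ with $\rank[A,B]<k$ has codimension at least $2+\eta$ in $W\times W$.
\end{lemma}

\begin{proof}
Since $\cC_{0,m}=\cC_{m,0}$, we may assume that $p\ge1$. A commutator in $W$ has rank less than $k$ exactly when some $u\in\mathbb{P}^{k-1}$ is a linear relation among its first $k$ rows. The points $u$ whose first nonzero coordinate is the $t$-th form an orbit of the triangular group, of dimension $k-t$. Fix $t\le k$ and put $h=k-t+1$. It is therefore enough to show that
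\[
  Z_t=\{(A,B)\in W\times W;\ e_t^T[A,B]=0\}
\]
has codimension at least $h+1+\eta$. Scalars do not affect commutators, so we may work in $W^\circ=\{A\in W;\ a_{tt}=0\}$. It has codimension $c$ in the analogously defined space $S^\circ$.

Let $s_0<\dots<s_{\nu-1}$ be the indices $s\ne t$ with $E_{ts}\in W$, and put $s_\nu=n+1$. By Lemma \ref{lem:units}(b), the other $\ell=n-1-\nu$ indices different from $t$ all precede $s_0$. So exactly $\ell+r$ indices different from $t$ precede $s_r$. Let $W'$ consist of the members of $W$ whose $t$-th row is zero. Each $A\in W^\circ$ is uniquely of the form $e_t\alpha+A'$, where $A'\in W'$ and $\alpha$ is an arbitrary row supported on $s_0,\dots,s_{\nu-1}$. If likewise $B=e_t\beta+B'$, then
\[
  e_t^T[A,B]=\alpha B'-\beta A'.
\]

Put $w_r=\dim e_{s_r}^TW'$ for $r<\nu$, and $w_\nu=0$. Suppose that the first nonzero entry of $\alpha$ is in position $s_r$. Replacing row $s_r$ of $I$ by $\alpha$ gives an invertible upper triangular matrix that normalizes $W'$, so $\dim\alpha W'=w_r$. By semicontinuity of rank it follows that $w_0\ge w_1\ge\cdots$. The pairs $(\alpha,\beta)$ whose first nonzero position is $s_r$ form a set of codimension $2r$, where $r=\nu$ stands for the zero pair. Each such pair imposes at least $w_r$ independent linear conditions on $(A',B')$. Hence
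\[
  \codim Z_t\ge\min_{0\le r\le\nu}(2r+w_r).
\]

Assume that $2r+w_r\le h+\eta$ for some $r$. We will show that $c\ge k+\mu-1-\eta$, contrary to the hypothesis. For $i\le k$ let $c_i$ be the codimension of $e_i^TW^\circ$ in $e_i^TS^\circ$. Let $c_*$ be the codimension in $\cC_{p,q}$ of the space of southeast corners of $W^\circ$. As $S^\circ$ is the direct sum of its first $k$ rows and $\cC_{p,q}$, we have
\[
  c\ge c_1+\dots+c_k+c_*,\qquad c_t=\ell .
\]
If $j\ne t$ and $E_{tj}\notin W$, then Lemma \ref{lem:units} shows that $a_{ij}=0$ for all $A\in W^\circ$ and all $i\ge t$; for $i=j$ use part (c). Consequently,
\begin{equation}\label{eq:rows}
  c_t+\dots+c_k\ge\ell+h-1\qquad\text{if }\ell\ge1 .
\end{equation}

Suppose first that $s_r\le k$. There are $k-1-\ell-r\ge1$ indices $i\ne t$ with $s_r\le i\le k$. Each of them has $c_i\ge n-w_r\ge m-\eta+2r\ge1$. Since $m\ge\mu+1$, we get
\[
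  c\ge\ell+(k-2-\ell-r)+(m-\eta+2r)\ge k+\mu-1-\eta .
\]

Suppose next that $k<s_r\le k+p$, so that $\ell+r\ge k-1$. Row $s_r$ of $S^\circ$ has dimension $q+1$, and so
\[
  c_*\ge q+1-w_r\ge q+1-h-\eta+2r .
\]
If $\ell\ge1$, adding \eqref{eq:rows} gives $c\ge\ell+2r+q-\eta\ge k+q-1-\eta$. If $\ell=0$, then $r\ge k-1$ and $h\le k$ give $c_*\ge k+q-1-\eta$.

Finally, suppose that $s_r>k+p$, so that $\ell+r\ge k+p-1$. From $2r\le h+\eta$ and $h\ge1$ we get $r\le h-1+\eta$. If $\ell\ge1$, then \eqref{eq:rows} gives $c\ge\ell+r-\eta\ge k+p-1-\eta$. If $\ell=0$, then $2(k+p-1)\le k+\eta$. This forces $k=p=\eta=1$, and then $c\ge0=k+p-1-\eta$.
\end{proof}

\section{The main result}

In this section we show that the block structure of a Borel-fixed space passes to every space satisfying $(R_k)$ that degenerates to it. We use two standard facts about a closed subset $Z$ of an affine space $T$ over $\K$. \emph{If $\codim Z\ge2$ and $\Omega\subseteq T$ is open, then every regular function on $\Omega\setminus Z$ extends to $\Omega$. If $\codim Z\ge3$, then $H^1(T\setminus Z,\mathcal{O})=0$.} Both express the vanishing of local cohomology below the depth; see \cite[Exercises III.2.3 and III.3.3--3.5]{Hart}.

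Until Theorem \ref{th:main}, fix $1\le k<n$ and a Borel-fixed space $V_0\subseteq M_n(\K)$ that satisfies $(R_k)$ and has dimension at least $d(n,k-1)+2$. By Proposition \ref{pr:fixed}, $V_0$ lies in some $S=\cA(a,\cC_{p,q},b)$, and $\dim S=(k+p)(k+q)+1-ab$. Put $\mu=\min(p,q)$. The number $(k+p)(k+q)-(k+\mu)$ is a product of two integers with sum $n+k-1$, so it is at most $d(n,k-1)-1$. Hence the codimension $c$ of $V_0$ in $S$ satisfies
\begin{equation}\label{eq:c}
  c\le k+\mu-2-ab .
\end{equation}

Split the rows into groups of sizes $a,n-a$ and the columns into groups of sizes $n-b,b$. For $A,B\in V_0$ we then have
\begin{equation}\label{eq:XY}
  [A,B]=\begin{pmatrix}X(A,B)&*\\0&Y(A,B)\end{pmatrix},
\end{equation}
where $X$ is $a\times(n-b)$ and $Y$ is $(n-a)\times b$. Let $Z_X$ and $Z_Y$ be the closed subsets of $T=V_0\times V_0$ defined by $\rank X<a$ and by $\rank Y<b$. Blocks may be empty: $Z_X=\emptyset$ if $a=0$, and $Z_Y=\emptyset$ if $b=0$. Outside $Z_X\cup Z_Y$ the commutator has rank exactly $k$.

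\begin{prop}\label{pr:loci}
The sets $Z_X$ and $Z_Y$ have codimension at least $2$ in $T$, and $Z_X\cap Z_Y$ has codimension at least $3$.
\end{prop}

\begin{proof}
Let $a\ge1$. Restriction to $\cL_{n-b}$ maps $S$ onto $\cA(a,\cC_{p,q},0)$, and maps $V_0$ onto a Borel-fixed subspace of it of codimension $c'\le c$. The matrix $X(A,B)$ consists of the first $a$ rows of the commutator of the restrictions. By \eqref{eq:c} we have $c\le a+\mu-2-b(a-1)\le a+\mu-2$. Lemma \ref{lem:codim} with $\eta=0$ gives $\codim Z_X\ge2$. The flip gives $\codim Z_Y\ge2$.

For the last claim we may assume that $a,b\ge1$. Then \eqref{eq:c} implies $\mu\ge1$, so $m\ge2$. If $c'<c$, Lemma \ref{lem:codim} with $\eta=1$ gives $\codim Z_X\ge3$.

If $c'=c$, then $V_0$ contains the kernel $\cN$ of the restriction map on $S$, which is the space of all matrices supported on the last $b$ columns. The set $Z_X$ is invariant under nonzero scalings and under translations by $\cN\times\cN$. These groups are connected, so each irreducible component of $Z_X$ is invariant as well, and therefore contains $\cN\times\cN$. But $\cN\times\cN\not\subseteq Z_Y$, as is shown by
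\[
  A=\sum_{j>n-b}E_{j-1,j},\qquad B=\sum_{j>n-b}\lambda_jE_{jj}
\]
with distinct nonzero $\lambda_j$. So $Z_Y$ contains no component of $Z_X$, and the claim follows.
\end{proof}

We can now solve the linearized rank condition.

\begin{lemma}\label{lem:linear}
Let $\Psi\colon V_0\times V_0\to M_{(n-a)\times(n-b)}(\K)$ be bilinear, and suppose that $\Psi(\ker X)\subseteq\im Y$ at every point outside $Z_X\cup Z_Y$. Then $\Psi=MX+YN$ for some constant matrices $M$ and $N$.
\end{lemma}

\begin{proof}
We first find regular solutions $(M,N)$ locally on $\Omega=T\setminus(Z_X\cap Z_Y)$. Near a point outside $Z_Y$, the matrix $Y$ has a regular left inverse $Y^-$. Off $Z_X$, the matrix $(I-YY^-)\Psi$ annihilates $\ker X$, so it equals $MX$ for a unique $M$, which is regular there. Since $\codim Z_X\ge2$, the matrix $M$ extends across $Z_X$, and $\Psi=MX+Y(Y^-\Psi)$. Near a point outside $Z_X$ we argue symmetrically, using a right inverse of $X$.

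Next, every regular solution of $MX+YN=0$ on an open subset of $\Omega$ equals $(YH,-HX)$ for a unique regular $b\times a$ matrix $H$. Uniqueness holds because $Y$ is generically injective, so existence can be checked locally. Where $Y^-$ is defined we have $(I-YY^-)MX=0$. As $X$ is generically surjective, $M=YH$ with $H=Y^-M$, and then $N=-HX$. The argument outside $Z_X$ is again symmetric.

The differences of our local solutions thus define a \v{C}ech $1$-cocycle on $\Omega$ with values in $\mathcal{O}^{ab}$. By Proposition \ref{pr:loci} we have $H^1(\Omega,\mathcal{O})=0$, so the local solutions can be corrected to agree on overlaps. This gives a solution $(M,N)$ regular on $\Omega$, and its entries extend to polynomials on $T$. Since $\Psi$, $X$ and $Y$ are homogeneous of degree two, the constant terms of $M$ and $N$ also form a solution.
\end{proof}

The next lemma will be applied to the Jacobi identity. The symbol $\sum_{\mathrm{cyc}}$ denotes the sum over the three cyclic permutations of $A,B,C$.

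\begin{lemma}\label{lem:jacobi}
Let $\Gamma\colon V_0\to M_{(n-a)\times a}(\K)$ and $\Delta\colon V_0\to M_{b\times(n-b)}(\K)$ be linear maps such that
\[
  \sum_{\mathrm{cyc}}\Gamma(A)X(B,C)=\sum_{\mathrm{cyc}}Y(B,C)\Delta(A)
\]
for all $A,B,C\in V_0$. Then $\Gamma=0$ and $\Delta=0$.
\end{lemma}

\begin{proof}
In view of the flip it suffices to prove $\Gamma=0$, and we may assume that $a\ge1$. Let $V_1$ be spanned by the diagonal matrices in $V_0$ and the off-diagonal units $E_{jl}\in V_0$ with $l\le n-b$. Then $Y$ vanishes on $V_1\times V_1$. The spaces $V_1$ and $V_0$ have the same restriction to $\cL_{n-b}$. By \eqref{eq:d}, its dimension is at least
\[
  d(n,k-1)+2-bn\ge d(n-b,a-1)+2 .
\]
This has the following consequence.

\smallskip
\noindent$(*)$ \emph{If $r\ge1$ and $V'$ is a subspace of $V_1$ of codimension at most $r$, then no $r$-dimensional space of rows annihilates $X(B,C)$ for all $B,C\in V'$.}
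\smallskip

\noindent Indeed, the restriction of $V'$ to $\cL_{n-b}$ would otherwise satisfy $(R_{a-r})$ and have dimension at least $d(n-b,a-1)+2-r$. By \eqref{eq:d} this exceeds $d(n-b,a-r)$, contradicting Corollary \ref{cor:bound}.

Fix a row index, and let $g$ and $y$ be the corresponding rows of $\Gamma$ and $Y$. For $A\in V_1$ and $B,C\in V_1\cap\ker g$, the hypothesis reads $g(A)X(B,C)=0$. The codimension of $V_1\cap\ker g$ in $V_1$ equals $\dim g(V_1)$, so $(*)$ forces $g(V_1)=0$.

It remains to consider $A=E_{jl}\in V_0$ with $j\ne l$ and $l>n-b$. For $B\in V_1$ the commutator $[A,B]$ is supported on column $l$. Hence $V'=\{B\in V_1;\ y(A,B)=0\}$ has codimension at most one in $V_1$. For $B,C\in V'$ the hypothesis again reads $g(A)X(B,C)=0$, and $(*)$ with $r=1$ gives $g(A)=0$.
\end{proof}

To return to the original field we need an intrinsic description of the invariant subspaces. Let $V$ be a space of $n\times n$ matrices over any field, with basis $A_1,\dots,A_e$. Put
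\[
  G_V=\sum_{i,j}x_iy_j[A_i,A_j],
\]
where the $x_i$ and $y_j$ are indeterminates, and suppose that all minors of $G_V$ of order $k+1$ are zero. Define $\cI(V)$ to be the set of constant columns $v$ for which all minors of order $k+1$ of $(G_V\ v)$ are zero polynomials. This is the solution space of a homogeneous linear system whose coefficients are integer polynomials in the entries of the $A_i$. It is independent of the basis, and it is compatible with similarities and with field extensions.

\begin{lemma}\label{lem:intrinsic}
We have $\dim\cI(V_0)\le a$ and $\dim\cI(V_0^T)\le b$.
\end{lemma}

\begin{proof}
Let $v\in\cI(V_0)$, and let $v'$ consist of its last $n-a$ entries. Outside $Z_X\cup Z_Y$ we have $v\in\im[A,B]$, so $v'=Yf$ for a unique column $f$, which is regular there. By Proposition \ref{pr:loci}, $f$ extends to $T$. Evaluating at the origin gives $v'=0$, so $\cI(V_0)\subseteq\cL_a$. The flip gives the second inequality.
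\end{proof}

We are ready to prove the result announced in the introduction.

\begin{thm}\label{th:main}
Let $0\le k<n$, and let $\F$ be a field with more than $k$ elements. Let $V$ be a linear subspace of $M_n(\F)$ with $\rank[A,B]\le k$ for all $A,B\in V$, and suppose that
\[
  \dim V\ge d(n,k-1)+2=\left\lfloor\frac{(n+k-1)^2}{4}\right\rfloor+3 .
\]
Then $V$ is similar over $\F$ to a subspace of $\cA(a,\cC,b)$, where $a+b=k$ and $\cC$ is a commutative subalgebra of $M_{n-k}(\F)$.
\end{thm}

\begin{proof}
The case $k=0$ is trivial, so let $k\ge1$. We may assume that $I\in V$. A homogeneous polynomial of degree at most $|\F|$ that vanishes at all points over $\F$ is zero. The minors of $G_V$ of order $k+1$ are homogeneous of degree $k+1$ in each of the two sets of variables, so they are zero. Hence $(R_k)$ is preserved by every extension of scalars.

Let $\K$ be the algebraic closure of $\F$. The closure of the conjugacy class of $V\otimes\K$ contains a Borel-fixed space $V_0$, to which we apply the notation and results above. Put $R=\K[[z]]$ and $\mathbb{L}=\K((z))$. There is a $g\in\mathrm{GL}_n(\mathbb{L})$ such that
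\[
  \widetilde V=g(V\otimes\mathbb{L})g^{-1}
\]
has a basis in $M_n(R)$ that reduces modulo $z$ to a basis of $V_0$. To see this, take the closure of the graph of the orbit map in the product of $\mathbb{P}^{n^2}\supseteq\mathrm{GL}_n(\K)$ and the Grassmannian. Choose an irreducible curve in this closure that meets the graph and passes through a point over $V_0$. Then normalize the curve and complete its local ring at a point over $V_0$.

The basis gives a $\K$-linear map $A\mapsto\widetilde A$ from $V_0$ to $\widetilde V\cap M_n(R)$ with $\widetilde A\equiv A\pmod z$. Its image spans $\widetilde V$ over $\mathbb{L}$.

We first lift the zero block of \eqref{eq:XY}. We claim that there are $P,Q\in\mathrm{GL}_n(R)$, congruent to $I$ modulo $z$, such that
\begin{equation}\label{eq:lift}
  P[\widetilde A,\widetilde B]Q=\begin{pmatrix}\widetilde X(A,B)&*\\0&\widetilde Y(A,B)\end{pmatrix}\quad\text{for all }A,B\in V_0,
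\end{equation}
with the same block sizes as in \eqref{eq:XY}. Suppose that $P$ and $Q$ make the southwest block divisible by $z^j$ for all $A,B$; for $j=1$ we can take $P=Q=I$. Let $\Psi(A,B)$ be the coefficient of $z^j$ in this block. It is bilinear in $A$ and $B$.

Fix $(A,B)\notin Z_X\cup Z_Y$. The two diagonal blocks reduce to $X$ and $Y$, which have full rank. So invertible operations over $R$ on the first $n-b$ columns and on the last $n-a$ rows bring $P[\widetilde A,\widetilde B]Q$ to the form
\[
  \begin{pmatrix}I_a&0&*\\z^j\Psi_{11}&z^j\Psi_{12}&0\\z^j\Psi_{21}&z^j\Psi_{22}&I_b\end{pmatrix}.
\]
The four corner blocks form a $k\times k$ matrix invertible over $R$. Its Schur complement is zero by $(R_k)$, and is congruent to $z^j\Psi_{12}$ modulo $z^{2j}$. Thus $\Psi_{12}\equiv0\pmod z$, which says that $\Psi(\ker X)\subseteq\im Y$ at $(A,B)$.

Lemma \ref{lem:linear} now gives $\Psi=MX+YN$ with $M$ and $N$ constant. Replace $P$ and $Q$ by
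\[
  \begin{pmatrix}I_a&0\\-z^jM&I_{n-a}\end{pmatrix}P\qquad\text{and}\qquad Q\begin{pmatrix}I_{n-b}&0\\-z^jN&I_b\end{pmatrix}.
\]
The southwest block becomes divisible by $z^{j+1}$. These corrections converge $z$-adically, and \eqref{eq:lift} follows.

Put $\cM_1=P^{-1}\cL_a$ and $\cM_2=Q\cL_{n-b}$, as subspaces of $\mathbb{L}^n$. By \eqref{eq:lift}, every commutator in $\widetilde V$ maps $\cM_2$ into $\cM_1$. We show next that both subspaces are invariant. Let $\widetilde\Gamma(A)$ be the southwest $(n-a)\times a$ block of $P\widetilde AP^{-1}$, and let $\widetilde\Delta(A)$ be the southwest $b\times(n-b)$ block of $Q^{-1}\widetilde AQ$. Multiply the Jacobi identity
\[
  \sum_{\mathrm{cyc}}\widetilde A[\widetilde B,\widetilde C]=\sum_{\mathrm{cyc}}[\widetilde B,\widetilde C]\widetilde A
\]
by $P$ on the left and by $Q$ on the right. Its southwest $(n-a)\times(n-b)$ block becomes
\[
  \sum_{\mathrm{cyc}}\widetilde\Gamma(A)\widetilde X(B,C)=\sum_{\mathrm{cyc}}\widetilde Y(B,C)\widetilde\Delta(A).
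\]
If the pair $(\widetilde\Gamma,\widetilde\Delta)$ were nonzero, its lowest nonzero coefficient in $z$ would contradict Lemma \ref{lem:jacobi}. So $\cM_1$ and $\cM_2$ are invariant under $\widetilde V$.

It follows that commutators map $\cM_2$ into $\cM_1\cap\cM_2$, and hence have rank at most $b+\dim(\cM_1\cap\cM_2)$. Some commutator has rank $k=a+b$ already modulo $z$. Therefore $\cM_1\subseteq\cM_2$, and $\widetilde V$ acts commutatively on $\cM_2/\cM_1$.

Finally, we descend to $\F$. Since $\widetilde X$ is generically surjective, \eqref{eq:lift} shows that $\cM_1\subseteq\cI(\widetilde V)$. The linear system defining $\cI(\widetilde V)$ has coefficients in $R$ and reduces modulo $z$ to the one defining $\cI(V_0)$. So $\dim\cI(\widetilde V)\le a$ by Lemma \ref{lem:intrinsic}, and $\cM_1=\cI(\widetilde V)$. In the same way, since $\widetilde Y$ is generically injective, the annihilator of $\cM_2$ is $\cI(\widetilde V^T)$. Hence $g^{-1}\cM_1$ and $g^{-1}\cM_2$ are obtained by extension of scalars from the subspaces $\cI(V)$ and $\cI(V^T)^\perp$ of $\F^n$. These two subspaces are therefore nested and invariant under $V$, they have dimensions $a$ and $n-b$, and $V$ acts commutatively on their quotient. Choose a basis adapted to them, and let $\cC$ be the algebra generated by the middle blocks.
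\end{proof}

\section{The case of small defect}

In this section we identify $a$, $b$ and $\cC$ when the defect is smaller, and then examine the sharpness of our results. We begin with an elementary complement to Schur's theorem, which may well be known.

\begin{lemma}\label{lem:schur}
Let $\F$ be any field, and let $\cC\subseteq M_m(\F)$ be a commutative unital algebra with $\dim\cC\ge\lfloor(m-1)^2/4\rfloor+3$. Then $\cC$ is similar to a subalgebra of some $\cC_{p,q}$.
\end{lemma}

\begin{proof}
Assume first that $\F$ is algebraically closed. If some member of $\cC$ had two eigenvalues, then $\F^m$ would split into invariant subspaces of dimensions $i$ and $m-i$ with $0<i<m$. Schur's bound would give
\[
  \dim\cC\le\lfloor i^2/4\rfloor+\lfloor(m-i)^2/4\rfloor+2\le\lfloor(m-1)^2/4\rfloor+2 .
\]
So $\cC=\F I\oplus\cN$ with $\cN$ a nilpotent ideal, and it suffices to prove that $\cN^2=0$.

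Let $U$ be the sum of the ranges of the members of $\cN$, and let $U'$ be a complement of $U$. Denote their dimensions by $p$ and $q\ge1$. Since $\cN$ is nilpotent, $U'$ generates $\F^m$ as a $\cC$-module. By commutativity, restriction embeds $\cN$ in $\mathrm{Hom}(U',U)$. If $\cN^2\ne0$, there is a linear functional $u$ such that the map $g\colon\cN\to U^*$, $g(A)=uA|_U$, has rank $r\ge1$. For $A\in\cN$, $B\in\ker g$ and $v\in U'$ we have $g(A)Bv=g(B)Av=0$. So all members of $\ker g$ map $U'$ into one subspace of dimension $p-r$. This gives the contradiction
\[
  \dim\cN\le r+(p-r)q\le1+(p-1)q\le1+\lfloor(m-1)^2/4\rfloor .
\]

For general $\F$, it follows that each $A\in\cC$ has a single eigenvalue $\lambda(A)$ in the algebraic closure, and that
\[
  AB=\lambda(B)A+\lambda(A)B-\lambda(A)\lambda(B)I\qquad(A,B\in\cC).
\]
Given a nonscalar $A$, choose $B$ so that $I,A,B$ are linearly independent. The coefficients on the right must then lie in $\F$, so $\lambda(A)\in\F$. The matrices $A-\lambda(A)I$ thus form an algebra over $\F$ with zero multiplication, and the lemma follows.
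\end{proof}

\begin{thm}\label{th:small}
Let $0\le k<n$ and $m=n-k$, and let $\F$ be a field with more than $k$ elements. Let $V\subseteq M_n(\F)$ be a linear space satisfying $(R_k)$, and put $\delta=d(n,k)-\dim V$. Then $\delta\ge0$, and the following hold.
\begin{enumerate}[(a)]
\item If $\delta\le k-2$, then $V$ or $V^T$ is similar to a subspace of some $\cA(k,\cC,0)$.
\item If $\delta\le\lfloor m/2\rfloor-2$, then $V$ is similar to a subspace of some $\cA(a,\cC_{p,q},b)$ with $a+b=k$, $p+q=m$ and
\[
  ab+\lfloor(p-q)^2/4\rfloor\le\delta .
\]
\item If $\delta=0$, then $V$ or $V^T$ is similar to $\cA(k,\cC,0)$ with $\dim\cC=\lfloor m^2/4\rfloor+1$. For $m\ge4$ one can take $\cC=\cC_{p,q}$ with $|p-q|\le1$.
\end{enumerate}
\end{thm}

\begin{proof}
We saw that $(R_k)$ passes to the algebraic closure, so $\delta\ge0$ by Corollary \ref{cor:bound}. By \eqref{eq:d}, Theorem \ref{th:main} applies whenever $\delta\le k+\lfloor m/2\rfloor-2$. Comparing dimensions then gives
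\[
  ab+\bigl(\lfloor m^2/4\rfloor+1-\dim\cC\bigr)\le\delta,
\]
where both summands are nonnegative. If $a,b\ge1$, then $ab\ge k-1$, and this proves (a). In (b) we get $\dim\cC\ge\lfloor(m-1)^2/4\rfloor+3$, so by Lemma \ref{lem:schur} we may replace $\cC$ by some $\cC_{p,q}$. It remains to note that $\lfloor m^2/4\rfloor-pq=\lfloor(p-q)^2/4\rfloor$.

The same inequality, together with (b), proves (c) when $n+k\ge4$. Otherwise either $k=0$ and $m\le3$, where (c) is clear, or $(n,k)=(2,1)$. In the last case $\dim V=3$ is maximal, so $V$ has a basis $I,A,B$, and $[A,B]\ne0$ by Schur's bound. This commutator is singular and has trace zero, so we may assume that it is $E_{12}$. As $\Tr(A[A,B])=\Tr(B[A,B])=0$, the space $V$ is the algebra of upper triangular matrices.
\end{proof}

For $\F=\mathbb{C}$, part (c) is Zhang's theorem \cite{Zh2}.

\medskip
\noindent\textbf{Remark.} The ranges in (a) and (b) are best possible. Let $m\ge2$.

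For $k\ge2$ and $|p-q|\le1$, the algebra $\cA(k-1,\cC_{p,q},1)$ has defect $k-1$. Its commutators include $E_{in}$ for all $i<n$ and $E_{1j}$ for all $j>1$. So their columns span a space of dimension at least $n-1>k$, and so do their rows. Hence the conclusion of (a) fails.

Next, let $\cC=\cC_{p',q'}\oplus\F$ with $p'+q'=m-1$ and $|p'-q'|\le1$. Then $\cA(k,\cC,0)$ has defect $\lfloor m/2\rfloor-1$. Over the algebraic closure it contains a matrix with $k+2$ distinct eigenvalues, whereas a member of $\cA(a,\cC_{p,q},b)$ has at most $k+1$. Hence the conclusion of (b) fails.

\medskip
\noindent\textbf{Remark.} Three examples limit possible improvements of Theorem \ref{th:main}.

First, the symmetric $3\times3$ matrices satisfy $(R_2)$, have no nontrivial invariant subspace, and form a space of dimension $6=d(3,1)+1$. So the theorem is false with $d(n,k-1)+1$ in place of $d(n,k-1)+2$.

For the other two examples, given $U\subseteq M_{n-j}(\F)$, let $U^{(j)}\subseteq M_n(\F)$ consist of the block upper triangular matrices whose first $j$ rows are arbitrary and whose southeast corner lies in $U$.

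Let $k\ge2$, $m\ge3$ and $s=\lfloor(m+3)/2\rfloor$. Let $U\subseteq M_{m+2}(\F)$ be spanned by $I$ and the units $E_{ij}$ with $i\le s\le j$. A product of two combinations of these units has rank at most one, so $U^{(k-2)}$ satisfies $(R_k)$. Its dimension is $d(n,k-1)+2-k$, so its defect is $2k+\lfloor m/2\rfloor-2$. All the listed units other than $E_{ss}$ are commutators in $U$, and their span contains a matrix of rank three with zero first column. Placing it in the southeast corner and adding the commutators $E_{i,i+1}$, $i\le k-2$, of $U^{(k-2)}$ gives a matrix of rank $k+1$. No sum of commutators in $\cA(a,\cC,b)$ has this rank, so the conclusion of the theorem fails.

Finally, let $k\ge1$, $m\ge4$ and $p=\lfloor m/2\rfloor+1$. Let $U\subseteq M_{m+1}(\F)$ be spanned by $I$, $E_{12}+E_{23}$, and the units $E_{ij}$ with $i\le p<j$ and $i\ne2$. Its commutators span the same space as the units $E_{2j}$, $j>p$. Thus $U^{(k-1)}$ satisfies $(R_k)$, and its defect is $k+m-1$. There are at least two such units $E_{2j}$, and $e_2$ is not a common eigenvector of $U$. So $U$ is not similar to a subspace of any $\cA(0,\cC,1)$ or $\cA(1,\cC,0)$, which settles the case $k=1$.

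Suppose that $k\ge2$ and that $U^{(k-1)}$ is similar to a subspace of $\cA(a,\cC,b)$. The common kernel of its commutators has dimension at most one, so $a\ne0$. Every nonzero invariant subspace of $U^{(k-1)}$ contains $\cL_{k-1}$. Passing to the quotient by $\cL_{k-1}$ would therefore put $U$ in one of the two forms just excluded.

\begin{thebibliography}{99}

\bibitem{AL} M. D. Atkinson, S. Lloyd, \emph{Large spaces of matrices of bounded rank}, Quart. J. Math. Oxford (2) \textbf{31} (1980), 253--262.

\bibitem{Bor} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem{CI} M. Chan, N. Ilten, \emph{Fano schemes of determinants and permanents}, arXiv:1312.2577.

\bibitem{DKK} J. Draisma, H. Kraft, J. Kuttler, \emph{Nilpotent subspaces of maximal dimension in semisimple Lie algebras}, Compos. Math. \textbf{142} (2006), 464--476.

\bibitem{EH} D. Eisenbud, J. Harris, \emph{Vector spaces of matrices of low rank}, Adv. Math. \textbf{70} (1988), 135--155.

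\bibitem{Flan} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{Hart} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{Jac} N. Jacobson, \emph{Schur's theorems on commutative matrices}, Bull. Amer. Math. Soc. \textbf{50} (1944), 431--436.

\bibitem{Mesh} R. Meshulam, \emph{On the maximal rank in a subspace of matrices}, Quart. J. Math. Oxford (2) \textbf{36} (1985), 225--229.

\bibitem{ORS} M. Omladi\v{c}, H. Radjavi, K. \v{S}ivic, \emph{On approximate commutativity of spaces of matrices}, Linear Algebra Appl.; arXiv:2209.08074.

\bibitem{Schur} I. Schur, \emph{Zur Theorie der vertauschbaren Matrizen}, J. Reine Angew. Math. \textbf{130} (1905), 66--76.

\bibitem{Zh1} Z.-L. Zhang, \emph{The $6\times6$ equality case of matrix spaces with rank-two commutators}, arXiv:2608.19012.

\bibitem{Zh2} Z.-L. Zhang, \emph{Equality cases for matrix spaces with bounded-rank commutators}, arXiv:2609.27928.

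\end{thebibliography}

\end{document}
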